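\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\cyc}{\sum_{\circlearrowleft_{1,2,3}}}
\newcommand{\w}{\wedge}

\begin{document}
\title[Borromean surgery in closed 3-manifolds]{Borromean surgery formula for the Casson--Walker--Lescop invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the variation of the Casson--Walker--Lescop invariant under any finite number of Borromean surgeries in any closed oriented $3$-manifold. This removes all the hypotheses from a formula of Meilhan, which requires a rational homology sphere and leaves with integral linking and self-linking numbers. As an application, we determine the exact set of values of the invariant on the $3$-manifolds with a given first homology group and linking form.
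\end{abstract}
\maketitle

\section{Introduction}

A \emph{Borromean surgery} modifies a $3$-manifold inside a genus $3$ handlebody, by surgery along a standard $6$-component link. The handlebody is encoded by a \emph{$Y$-graph}, which consists of three framed knots, the \emph{leaves}, joined by three edges to a common vertex. This move is due to Matveev \cite{matv}, and it underlies the Goussarov--Habiro theory of finite type invariants \cite{GGP,habi}. By Matveev's theorem, two closed oriented $3$-manifolds are related by such moves exactly when they have isomorphic first homology groups and linking forms.

In \cite{Me}, Meilhan expressed the variation of the Casson--Walker invariant under one Borromean surgery in terms of framings, linking numbers and a triple linking number. He assumes that the manifold is a rational homology sphere, and that all linking and self-linking numbers of the leaves are integers. His formula for several surgeries concerns integral homology spheres. Both the move and Lescop's extension $\lambda$ of the invariant \cite{LG}, however, make sense for all closed oriented $3$-manifolds.

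Our main result, Theorem \ref{one}, gives the variation of $\lambda$ with no hypothesis on the manifold or on the leaves. In a rational homology sphere it says that the Casson--Walker invariant changes by
\[ -\det(l_{ij})+\cyc (l_{11}l_{23}-l_{12}l_{13})-2\mu , \]
where $(l_{ij})$ is the rational linking matrix of the leaves, and $\mu$ is a rational triple linking number defined for every $Y$-graph. Theorem \ref{many} treats any number of surgeries. We then solve the corresponding realization problem: Theorem \ref{values} gives the set of values of $\lambda$ on each Borromean equivalence class. For instance, $\lambda$ takes all the values in one coset of $\Z$ on the manifolds with a given linking form on a finite cyclic group. For a given form on $(\Z/p)^3$, with $p$ an odd prime, its values fill exactly $(p+1)/2$ cosets of $p\Z$.

The proofs use Meilhan's results for integral homology spheres, together with two formulas of Lescop \cite{LG,L}. For rational homology spheres, the cross terms in Theorem \ref{many} are already given by \cite{L} (see also \cite{LS}). The global surgery formulas of \cite{LG,CM} apply to all manifolds, but they express the variation through Alexander or Conway polynomials of links with many components. Johannes \cite{J} obtained a formula in the same generality as ours for a different move, the self-crossing change in a surgery link. Our reduction to algebraically split surgery links follows the strategy of \cite{LMMO,HB}, and the use of a basing to remove the indeterminacy of Milnor's invariants goes back to \cite{HL}. For $b_1\geq 1$, the power of $2$ dividing a gauge-theoretic version of $\lambda$ was studied in \cite{SS}.

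The formulas are stated in \S\ref{S2}. In \S\ref{S3} we show that both of their sides depend in a multi-affine way on the coefficients of a surgery presentation. Theorem \ref{one} is proved in \S\ref{S4}, and Theorem \ref{many} in \S\ref{S5}. Finally, \S\ref{S6} contains a comparison with Meilhan's formula and the application.

\section{Variation of the invariant under Borromean surgery}\label{S2}

\subsection{The Casson--Walker--Lescop invariant}
Unless a boundary is specified, $3$-manifolds are closed, connected and oriented. For an abelian group $A$, we write $|A|$ for its order if it is finite, and we set $|A|=0$ otherwise.

We normalize $\lambda$ as in \cite{LG}. On integral homology spheres it is Casson's invariant. On a rational homology sphere $M$, the quotient $\lambda(M)/|H_1(M)|$ is the Casson--Walker invariant, that is, half of Walker's invariant \cite{W}. This quotient is additive under connected sum.

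\subsection{Conventions}\label{conv}
Let $G$ be a $Y$-graph in $M$. We denote by $M_G$ the result of the Borromean surgery along $G$, and we set
\[ \delta(G)=\delta(M,G)=\lambda(M_G)-\lambda(M). \]
The same notation is used for a family $\G=(G_1,\dots,G_s)$ of disjoint $Y$-graphs. The surgery link, and the orientation and order of the leaves $F_1,F_2,F_3$, are those of \cite[\S 2.2]{Me}.

We use two standard facts \cite{matv,GGP}. First, the surgery removes a regular neighbourhood of $G$ and glues it back by a diffeomorphism acting trivially on the homology of its boundary. In particular it preserves linking numbers. Second, $M_G\cong M$ if $G$ has a \emph{trivial leaf}, that is, a $0$-framed leaf which bounds a disk whose interior misses $G$.

Let $E$ be the exterior of the link $F_1\cup F_2\cup F_3$, with boundary tori $T_1,T_2,T_3$. Let $x_i,y_i\in H_1(E)$ be the meridian of $F_i$ and the parallel given by its framing. Put $H=H_1(M;\Z)$ and
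\[ \nu(G)=\big|H/\langle F_1,F_2,F_3\rangle\big| . \]
By duality and excision,
\[ H^2(E)\cong H_1(E,\partial E)\cong \Z^2\oplus H/\langle F_1,F_2,F_3\rangle . \]
Hence $b_1(E)>3$ if $\nu(G)=0$. Otherwise $b_1(E)=3$ and $|\Tors H_1(E)|=\nu(G)$.

We define a linear form
\[ \omega_G:\Lambda^3H_1(E;\R)\longrightarrow \R \]
as follows. If $\nu(G)=0$, then $\omega_G=0$. Otherwise $\omega_G$ takes the value $\pm\nu(G)$ on a basis of $H_1(E;\Z)/\Tors$, and its sign is fixed by
\begin{equation}\label{sign}
\omega_G\big((x_1-\varepsilon y_1)\w(x_2-\varepsilon y_2)\w(x_3-\varepsilon y_3)\big)>0\quad\text{for small }\varepsilon>0 .
\end{equation}
The proof of Lemma \ref{omega} shows that this condition makes sense. In all cases, for $z_1,z_2,z_3\in H_1(E;\Z)$,
\begin{equation}\label{index}
|\omega_G(z_1\w z_2\w z_3)|=\big|H_1(E;\Z)/\langle z_1,z_2,z_3\rangle\big| .
\end{equation}

The last ingredient is a class $\Theta_G\in\Lambda^3H_1(E;\R)$, a triple cup product relative to the boundary. It is defined in \S\ref{triple}.

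Suppose that $M$ is a rational homology sphere. Let $L=(l_{ij})$ be the rational linking matrix of the leaves, with the framings $f_i=l_{ii}$ on the diagonal. Then $(x_1,x_2,x_3)$ is a basis of $H_1(E;\R)$, and
\begin{equation}\label{qhs}
y_i=\sum_j l_{ij}x_j,\qquad \omega_G(x_1\w x_2\w x_3)=|H| .
\end{equation}
In this case we define the \emph{triple linking number} $\mu(G)$ by
\[ \Theta_G=-\mu(G)\,x_1\w x_2\w x_3 . \]

\subsection{Statement of the main results}

\begin{thm}\label{one}
For every $Y$-graph $G$ in every closed oriented $3$-manifold $M$, we have $\lambda(M_G)-\lambda(M)=\omega_G(\Psi_G)$, where
\[ \Psi_G=-\,y_1\w y_2\w y_3+\cyc y_1\w x_2\w y_2+2\,\Theta_G . \]
Here the sum runs over the three cyclic permutations of the indices.
\end{thm}

By (\ref{qhs}), this takes the following form when $b_1(M)=0$.

\begin{cor}\label{corq}
For every $Y$-graph $G$ in a rational homology sphere $M$,
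\[ \frac{\lambda(M_G)-\lambda(M)}{|H|}=-\det L+\cyc (f_1l_{23}-l_{12}l_{13})-2\mu(G). \]
\end{cor}

Lemma \ref{theta}(1) below shows that $\Psi_G$ is an integral class. So we also obtain:

\begin{cor}\label{cordiv}
The difference $\lambda(M_G)-\lambda(M)$ is an integer multiple of $\nu(G)$. In particular, it vanishes if the leaves do not span $H_1(M;\Q)$.
\end{cor}

Now let $G$ and $G'$ be disjoint $Y$-graphs. The leaves $F'_i$ of $G'$ are curves in $E$, and we set
\[ B(G,G')=\omega_G\big([F'_1]\w[F'_2]\w[F'_3]\big). \]
In a rational homology sphere, $B(G,G')=|H|\det\big(\lk(F_i,F'_j)\big)$. A determinantal expression valid in general is given in (\ref{Bdet}).

\begin{thm}\label{many}
For every family $\G=(G_1,\dots,G_s)$ of disjoint $Y$-graphs in every closed oriented $3$-manifold $M$,
\[ \lambda(M_{\G})-\lambda(M)=\sum_{k=1}^s\omega_{G_k}(\Psi_{G_k})-2\sum_{1\le k<l\le s}B(G_k,G_l). \]
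\end{thm}

\subsection{The triple product of a $Y$-graph}\label{triple}
The $i$th edge of $G$ meets $T_i$ in a point $o_i$. Identify $T_i$ with $\R^2/\Z^2$ so that $o_i=0$. Call a closed $1$-form $u$ on $E$ \emph{normal} if
\begin{itemize}
\item[(a)] in a collar of each $T_i$, it is the pull-back of a translation-invariant form on $T_i$;
\item[(b)] its integrals along the three edges, from the vertex to $o_i$, are equal.
\end{itemize}
Every class in $H^1(E;\R)$ has a normal representative. Indeed, (a) is achieved by adding an exact form, and then (b) by adding the differential of a function which is locally constant near $\partial E$.

Two normal representatives of a class differ by $df$, where $f$ takes a single value on $\partial E$. By Stokes' theorem, the number
\[ \Theta_G(u,v,w)=\int_E u\w v\w w\qquad (u,v,w\text{ normal}) \]
therefore depends only on the three cohomology classes. This alternating trilinear form is the class $\Theta_G\in\Lambda^3H_1(E;\R)$.

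Two identifications of $(T_i,o_i)$ with $(\R^2/\Z^2,0)$ differ by a linear automorphism and an isotopy fixing $o_i$. So $\Theta_G$ does not depend on this choice. Note also that $\Theta_G$ does not depend on the framings of the leaves.

\begin{lem}\label{theta}
\emph{(1)} The form $2\Theta_G$ takes integer values on integral classes.

\emph{(2)} If $M$ is an integral homology sphere and $l_{12}=l_{13}=l_{23}=0$, then $\mu(G)$ is Milnor's invariant $\overline\mu_{123}$ of the leaves.
\end{lem}

\begin{proof}
(1) Let $u,v,w$ be normal forms with integral periods. Integrating them from $o_1$ gives a map $\Phi:E\to\R^3/\Z^3$. By (a) and (b), $\Phi$ restricts to a group homomorphism on each $T_i$. Glue $E$ to $-E$ by the involution $z\mapsto -z$ of each $T_i$, and call $\widehat E$ the resulting closed oriented manifold. The maps $\Phi$ on $E$ and $-\Phi$ on $-E$ define a map $\widehat E\to\R^3/\Z^3$, whose degree is $2\Theta_G(u,v,w)$.

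(2) Recall that $\overline\mu_{123}$ is minus the triple intersection number of Seifert surfaces $S_i\subset E$ of the leaves \cite[\S2.4]{Me} (see also \cite{MM}). Let $(u_1,u_2,u_3)$ be dual to $(x_1,x_2,x_3)$. Both a normal representative of $u_i$ and a Thom form of $S_i$ restrict to zero on $T_j$ for $j\neq i$. With such representatives, $u_j\w u_k$ vanishes on $\partial E$. By Stokes' theorem, we can thus replace the normal forms by the Thom forms one at a time without changing the integral.
\end{proof}

The proof of (1) shows that $2\Theta_G$ is a finite count, namely a triple intersection number of closed surfaces in $\widehat E$.

\section{Preliminary results: surgery presentations}\label{S3}

\subsection{Main tools}\label{tools}

\subsubsection{Lescop's global surgery formula}
Let $K=K_1\cup\dots\cup K_n$ be a link in an integral homology sphere $S$, with surgery coefficients $a_j=p_j/q_j$ in lowest terms, $q_j>0$. Let $\Lambda$ be its linking matrix, with diagonal entries $a_j$. Let $b_-(\Lambda)$ be the number of negative eigenvalues of $\Lambda$, and put
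\[ \kappa(\Lambda)=(-1)^{b_-(\Lambda)}q_1\cdots q_n . \]
By \cite[1.4.8 and \S1.5]{LG},
\begin{equation}\label{global}
\lambda(S_K)=\kappa(\Lambda)\sum_{J\subset\{1,\dots,n\}}\det(\Lambda_{J^c})\,\zeta(K_J\subset S)+R(\Lambda).
\end{equation}
Here $\Lambda_{J^c}$ is obtained by deleting the rows and columns in $J$, and $R(\Lambda)$ depends only on $\Lambda$. The number $\zeta(K_J\subset S)$ does not depend on the surgery coefficients. It is $\lambda(S)$ for $J=\emptyset$, and otherwise it is extracted from the Alexander polynomial of the sublink $K_J$.

\subsubsection{Diagonalization}
For every rational homology sphere $M$, there is a connected sum $N$ of lens spaces, with finite $H_1$, such that $M\sharp N$ is obtained by surgery on an algebraically split link in $S^3$ \cite[\S2]{Oh}.

\subsubsection{Meilhan's formulas}
Let $M$ be an integral homology sphere. Theorem 2.2 of \cite{Me} can be written
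\begin{equation}\label{meilhan}
\delta(G)=-\det L+\cyc f_1l_{23}-2\mu_{123}(G).
\end{equation}
Here $\mu_{123}(G)$ is Milnor's invariant of an algebraically split link obtained by inserting clasps between the leaves. We only use that $\mu_{123}(G)$ is independent of the framings, and that it equals $\overline\mu_{123}(F_1\cup F_2\cup F_3)$ when $l_{12}=l_{13}=l_{23}=0$. Theorem 2.3 of \cite{Me} states that
\begin{equation}\label{meilhan2}
\delta(\G)=\sum_k\delta(G_k)-2\sum_{k<l}B(G_k,G_l).
\end{equation}

\subsection{Two lemmas on surgery presentations}\label{pres}
Write $M=S^3_K$. After an isotopy, a given $Y$-graph $G$ lies in $S^3\setminus K$. Let $Z$ be the exterior of $K\cup F_1\cup F_2\cup F_3$ in $S^3$. The group $W=H_1(Z;\Z)$ has a basis of meridians $(m_1,\dots,m_n,x_1,x_2,x_3)$, and $\det$ refers to this basis. Put $C_{ji}=\lk(K_j,F_i)$ and
\[ r_j=\sum_k\Lambda_{jk}m_k+\sum_iC_{ji}x_i . \]
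Then $H_1(E;\Z)=W/\langle q_1r_1,\dots,q_nr_n\rangle$. Note that $r_j$ is affine in $a_j$ and independent of the other coefficients.

\begin{lem}\label{omega}
If $\eta\in\Lambda^3(W\otimes\R)$ has image $\overline\eta\in\Lambda^3H_1(E;\R)$, then
\[ \omega_G(\overline\eta)=\kappa(\Lambda)\det(r_1\w\dots\w r_n\w\eta). \]
\end{lem}

\begin{proof}
If the $r_j$ are linearly dependent, then $b_1(E)>3$ and both sides vanish. Assume that they are independent. The right-hand side depends only on $\overline\eta$. By the Smith normal form, it equals $\pm|\Tors H_1(E)|$ on a basis of $H_1(E;\Z)/\Tors$.

It remains to check (\ref{sign}). Let $L^0$ be the linking matrix of the leaves in $S^3$. The vectors $r_j$ and $x_i-\varepsilon y_i$ have determinant
\[ \det\begin{pmatrix}\Lambda& C\\ -\varepsilon C^{T}& I-\varepsilon L^0\end{pmatrix}
=\det(I-\varepsilon L^0)\,\det\big(\Lambda+\varepsilon\, C(I-\varepsilon L^0)^{-1}C^{T}\big). \]
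Independence of the $r_j$ means that $C^T$ is injective on $\ker\Lambda$. So, for small $\varepsilon>0$, the last matrix is positive definite on the sum of the non-negative eigenspaces of $\Lambda$, and negative definite on the sum of the negative ones. The determinant therefore has sign $(-1)^{b_-(\Lambda)}$.
\end{proof}

\begin{lem}\label{lift}
There is a class $\widetilde\Theta\in\Lambda^3(W\otimes\R)$ whose image is $\Theta_G$ for all choices of the surgery coefficients.
\end{lem}

\begin{proof}
Identify the boundary tori around the $K_j$ with $\R^2/\Z^2$ as well. Represent a basis of $H^1(Z;\R)$ by closed forms which satisfy (a) on all boundary tori, and also (b). Extend this choice linearly, and define $\widetilde\Theta$ by integrating triple products over $Z$.

The subspace $H^1(E;\R)\subset H^1(Z;\R)$ consists of the classes which vanish on the $r_j$. Near the $j$th torus, the representatives of such classes are all multiples of a single invariant form, which extends over the surgery solid torus as its angular form. These extensions are normal forms on $E$, and their products vanish on the solid tori. So $\widetilde\Theta$ restricts to $\Theta_G$.
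\end{proof}

\subsection{Reduction to integral homology spheres}
For a family $\G=(G_1,\dots,G_s)$ in $M$, define the \emph{defect}
\[ \Delta(M,\G)=\delta(M,\G)-\sum_k\omega_{G_k}(\Psi_{G_k})+2\sum_{k<l}B(G_k,G_l). \]
We have to show that it vanishes.

\begin{prop}\label{reduce}
\emph{(1)} Fix $K$ and $\G$, disjoint in $S^3$. There is a polynomial $P$, of degree at most $1$ in each variable, such that for all surgery coefficients
\[ \Delta(S^3_K,\G)=\kappa(\Lambda)\,P(a_1,\dots,a_n). \]

\emph{(2)} Fix $s$. If the defect vanishes for all families of $s$ graphs in integral homology spheres, then it vanishes for all families of $s$ graphs in all closed oriented $3$-manifolds.
\end{prop}

\begin{proof}
(1) The manifold $S^3_{\G}$ is an integral homology sphere in which $K$ has the same linking matrix $\Lambda$. Apply (\ref{global}) in $S^3_{\G}$ and in $S^3$, and subtract. The terms $R(\Lambda)$ cancel, so $\delta(S^3_K,\G)$ has the required form. By Lemmas \ref{omega} and \ref{lift}, every other term of the defect equals $\kappa(\Lambda)\det(r_1\w\dots\w r_n\w\eta)$ for some $\eta$ independent of the $a_j$. So it has the required form too.

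(2) Suppose first that $K$ is algebraically split. Then $S^3_K$ is an integral homology sphere whenever each $a_j$ is the inverse of an integer. So $P$ vanishes on a product of infinite sets, and $P=0$. Thus the defect vanishes in every manifold with an algebraically split presentation.

Next let $M$ be a rational homology sphere, and choose $N$ as in the diagonalization lemma. Form $M\sharp N$ away from $\G$. This multiplies $\delta(\G)$ and the forms $\omega_{G_k}$ by $|H_1(N)|$. It does not change the classes $\Psi_{G_k}$, since normal forms can be taken to vanish on the ball used for the connected sum. Hence
\[ |H_1(N)|\,\Delta(M,\G)=\Delta(M\sharp N,\G)=0 . \]

Finally let $K$ be arbitrary. By the previous case, $P$ vanishes at every rational point where $\det\Lambda\neq0$. As $\det\Lambda$ is a non-zero polynomial in the $a_j$, we get $P=0$.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{S4}

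\subsection{Split leaves}
Say that $G$ has a \emph{split leaf} if some separating $2$-sphere in $M$ meets $G$ transversally in a single point, which lies on an edge. A trivial leaf is split.

\begin{lem}\label{split}
If $G$ has a split leaf, then $\omega_G(\Theta_G)=0$.
\end{lem}

\begin{proof}
The sphere cuts $E$ into two pieces $E_1$ and $E_2$, containing one and two of the tori $T_i$ respectively. We have $H^1(E)=H^1(E_1)\oplus H^1(E_2)$, and the summands have rank at least $1$ and $2$. We may assume $\omega_G\ne0$, so that the ranks are exactly $1$ and $2$.

Let $u$ be a normal form whose class lies in $H^1(E_1)$. Near $E_2$ we have $u=df$. By (a) and (b), we can choose $f$ to vanish near both tori of $E_2$. Subtract $d(\rho f)$, where $\rho$ is a cut-off function equal to $1$ on $E_2$. The result is a normal representative vanishing on $E_2$. In the same way, the classes in $H^1(E_2)$ have normal representatives vanishing on $E_1$. The product of two forms of different kinds is zero, so $\Theta_G=0$.
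\end{proof}

\subsection{Lescop's sum formula}
We need the genus $3$ case of the main theorem of \cite{L}, for integral homology spheres. Let $A,A',X,X'$ be homology handlebodies with $\partial A=\partial A'=-\partial X=-\partial X'=\Sigma$, of genus $3$. The \emph{Lagrangian} of $A$ is the kernel of $H_1(\Sigma)\to H_1(A)$. Assume that $A$ and $A'$ have the same Lagrangian, that $X$ and $X'$ have the same Lagrangian, and that $A\cup X$ is an integral homology sphere. Then
\begin{equation}\label{sum}
\lambda(A\cup X)-\lambda(A'\cup X)-\lambda(A\cup X')+\lambda(A'\cup X')=-2\,\mathcal I_{AA'}\,\mathcal I_{XX'} .
\end{equation}
Here $\mathcal I_{AA'}$ and $\mathcal I_{XX'}$ are the triple intersection numbers, in $A\cup-A'$ and $X\cup-X'$, of closed surfaces which cut $\Sigma$ along dual bases of the two Lagrangians.

\subsection{Proof of Theorem \ref{one}}
By Proposition \ref{reduce}(2), we may assume that $M$ is an integral homology sphere. Then
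\[ \Delta(M,G)=\delta(G)+\det L-\cyc(f_1l_{23}-l_{12}l_{13})+2\mu(G). \]

\medskip\noindent\emph{Step 1: the defect depends only on $L$.}
Let $G\subset M$ and $G'\subset M'$ have the same linking matrix. Identify their regular neighbourhoods with the standard handlebody $A$. Let $A'$ be the surgered handlebody, and let $X,X'$ be the exteriors of the two graphs. Both $X$ and $X'$ have the Lagrangian spanned by the classes $y_i-\sum_jl_{ij}x_j$, so (\ref{sum}) applies.

Let $u_i$ and $u'_i$ be normal forms dual to the meridians, on the two link exteriors $E$ and $E'$. They have the same periods on $A\cap E=A\cap E'$, so we can choose them to agree there. They then glue to closed forms on $X\cup-X'$. Up to a universal sign, these are Poincar\'e dual to the three surfaces defining $\mathcal I_{XX'}$. Their triple product has integral
\[ \int_Eu_1\w u_2\w u_3-\int_{E'}u'_1\w u'_2\w u'_3=\mu(G')-\mu(G). \]
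Since $\mathcal I_{AA'}$ is a universal constant, there is a universal constant $c$ with
\[ \delta(G)-\delta(G')=c\,\big(\mu(G)-\mu(G')\big). \]
Take for the leaves of $G$ and $G'$ the Borromean rings and the unlink, both $0$-framed. Then (\ref{meilhan}) and Lemma \ref{theta}(2) give $c=-2$.

Hence $\Delta(M,G)=\chi(L)$, for a function $\chi$ on symmetric integral $3\times3$ matrices. Each of these matrices is realized by a $Y$-graph in $S^3$.

\medskip\noindent\emph{Step 2: $\chi$ does not depend on the diagonal entries.}
This follows from (\ref{meilhan}), since neither $\mu_{123}(G)$ nor $\mu(G)$ depends on the framings.

\medskip\noindent\emph{Step 3: for all $L$ and all $v\in\Z^3$, the function $t\mapsto\chi(L+t\,vv^T)$ is affine on $\Z$.}
Realize $L$ by $G\subset S^3$, and choose a knot $K\subset S^3\setminus G$ with $\lk(K,F_i)=v_i$. For $t\neq0$, surgery on $K$ with coefficient $-1/t$ gives an integral homology sphere, in which the leaves have linking matrix $L+t\,vv^T$. In this presentation $\kappa(\Lambda)=-t$. So Proposition \ref{reduce}(1) gives
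\[ \chi(L+t\,vv^T)=-t\,P(-1/t), \]
with $P$ affine. Our function is therefore affine on $\Z\setminus\{0\}$. Applying this to $L+vv^T$ shows that it is also affine on $\Z\setminus\{1\}$, hence on $\Z$.

\medskip\noindent\emph{Step 4: $\chi=0$.}
Apply Step 3 to $v=(1,1,0)$ and its permutations. Together with Step 2, this shows that $\chi$ is a polynomial in $l_{12},l_{13},l_{23}$, of degree at most $1$ in each variable.

A matrix with zero diagonal and at most one non-zero $l_{ij}$, $i<j$, is realized by a graph with a trivial leaf. For this graph $\delta(G)=0$, and $\mu(G)=0$ by Lemma \ref{split}, so the defect vanishes. Thus $\chi$ has no constant or linear term:
\[ \chi=\alpha\,l_{12}l_{13}l_{23}+\beta_1l_{12}l_{13}+\beta_2l_{12}l_{23}+\beta_3l_{13}l_{23}. \]
Consequently
\[ \chi(t\,vv^T)=\alpha\,(v_1v_2v_3)^2\,t^3+v_1v_2v_3(\beta_1v_1+\beta_2v_2+\beta_3v_3)\,t^2 . \]
By Step 3 this is affine in $t$ for every $v$. So all the coefficients vanish. \qed

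\section{Proof of Theorem \ref{many}}\label{S5}

\subsection{Proof of the theorem}
In an integral homology sphere, the defect of any family vanishes by (\ref{meilhan2}) and Theorem \ref{one}. Proposition \ref{reduce}(2) extends this to all closed oriented $3$-manifolds. \qed

\subsection{The cross term}\label{cross}
We record some properties of $B$ for later use. Take the notation of \S\ref{pres}, and put $C'_{ji}=\lk(K_j,F'_i)$ and $D_{ij}=\lk(F'_i,F_j)$, all computed in $S^3$. Lemma \ref{omega} gives
\begin{equation}\label{Bdet}
B(G,G')=\kappa(\Lambda)\det\begin{pmatrix}\Lambda& C\\ C'^{T}& D\end{pmatrix}.
\end{equation}
By transposition, $B(G,G')=B(G',G)$.

Write $H=\Z^b\oplus T$, where $T=\bigoplus_{i\ge1}\Z/d_i$ with $d_{i+1}\mid d_i$, and $d_i=1$ for large $i$. Define
\[ g=\frac{|T|}{d_1d_2},\qquad \frac{|T|}{d_1},\qquad |T|,\qquad 0\qquad\text{for } b=0,\ \ 1,\ \ 2,\ \ \ge3 \text{ respectively.} \]
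This number generates the second Fitting ideal of $H$. So it divides $|H/\langle h_1,h_2\rangle|$ for all $h_1,h_2\in H$, with equality for a suitable pair.

\begin{lem}\label{modg}
\emph{(1)} For $z,z'\in H_1(E;\Z)$, we have $\omega_G(x_i\w z\w z')\in g\Z$.

\emph{(2)} There is a symmetric bilinear form $B:\Lambda^3H\times\Lambda^3H\to\Z/g\Z$ such that $B(G,G')\equiv B(\xi(G),\xi(G'))$ modulo $g$, where $\xi(G)=[F_1]\w[F_2]\w[F_3]$.
\end{lem}

\begin{proof}
The group $H_1(E)/\langle x_i,z,z'\rangle$ surjects onto $H/\langle z,z'\rangle$, so (1) follows from (\ref{index}). Since $H=H_1(E)/\langle x_1,x_2,x_3\rangle$, it follows that $B(G,G')$ modulo $g$ is an alternating trilinear function of the classes of the $F'_i$ in $H$. By symmetry the same holds for the $F_i$, which proves (2).
\end{proof}

\section{A remark and an application}\label{S6}

\subsection{Comparison with earlier formulas}
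Under the hypotheses of \cite[Thm.~2.2]{Me}, the Casson--Walker invariant varies by the right-hand side of (\ref{meilhan}). Comparing with Corollary \ref{corq}, we find
\[ \mu_{123}(G)=\mu(G)+\tfrac12\,(l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23}). \]
The right-hand side still makes sense when the linking numbers are not integers, although they can then no longer be cancelled by inserting clasps.

At the other extreme, suppose that $b_1(M)=3$ and $\nu(G)\neq0$. Then the $x_i$ vanish in $H_1(E;\R)$, and $\Theta_G$ is the triple cup product form of $M$. Let $e$ be a generator of $\Lambda^3(H/T)$, and write $y_1\w y_2\w y_3=d\,e$ and $\Theta_G=\tau\,e$. Then $\omega_G(e)=-|T|\,d$, and Theorem \ref{one} gives
\[ \delta(G)=|T|\big((\tau-d)^2-\tau^2\big). \]
This agrees with Lescop's formula $\lambda(M)=|T|\,\tau^2$ \cite{LG}.

\subsection{An application: the values of $\lambda$ on a Borromean class}
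Fix a finitely generated abelian group $H=\Z^b\oplus T$ and a linking form $\ell:T\times T\to\Q/\Z$. Let $\mathcal M$ be the set of manifolds whose first homology group and linking form are isomorphic to $(H,\ell)$. By \cite{matv}, it is a single Borromean equivalence class. We determine the set $\lambda(\mathcal M)$.

Every linking form is an orthogonal sum of forms on groups with at most two generators \cite{Wa}, and every linking form is realized by a rational homology sphere \cite{KK}. So $\mathcal M$ contains a connected sum $M_0$ of manifolds whose first homology groups each have at most two generators. Fix such an $M_0$, and let $B$ be its form given by Lemma \ref{modg}.

Choose at most two generators in each summand, and represent them by disjoint framed knots in that summand. In any triple $I$ of these knots, one knot is alone in its summand. So the triple is the set of leaves of a $Y$-graph $G_I$ with a split leaf. The classes $e_I=\xi(G_I)$ generate $\Lambda^3H$.

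Call the following numbers \emph{special}:
\begin{itemize}
\item if $b=0$, the numbers $|T|\,(f_1f_2-l^2-l)$, where $f_1,f_2,l\in\Q$ are lifts of $\ell(h_1,h_1)$, $\ell(h_2,h_2)$, $\ell(h_1,h_2)$ for some $h_1,h_2\in T$;
\item if $b=1$, the numbers $|T|\,f$, where $f\in\Q$ is a lift of $\ell(h,h)$ for some $h\in T$;
\item if $b=2$, the number $|T|$.
\end{itemize}
There are none if $b\ge 3$. Let $\gamma\geq0$ generate the group spanned by $2g$ and the special numbers. We shall see that $\gamma$ equals $g$ or $2g$.

\begin{thm}\label{values}
There is a unique function $Q:\Lambda^3H\to\Z/\gamma\Z$ such that
\begin{align*}
Q(\xi+\xi')&=Q(\xi)+Q(\xi')-2B(\xi,\xi'),\\
Q(e_I)&=\omega_{G_I}\Big(-y_1\w y_2\w y_3+\cyc y_1\w x_2\w y_2\Big).
\end{align*}
It satisfies $Q(\xi)\equiv-B(\xi,\xi)$ modulo $g$, and
\[ \lambda(\mathcal M)=\lambda(M_0)+\big\{k\in\Z\ :\ (k\bmod\gamma)\in Q(\Lambda^3H)\big\}. \]
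If the $2$-primary part of $T$ is cyclic or trivial, then $\gamma=g$, and therefore
\[ \lambda(\mathcal M)=\lambda(M_0)-\{B(\xi,\xi):\xi\in\Lambda^3H\}+g\Z . \]
\end{thm}

By Lemma \ref{omega}, both $B$ and $Q$ are given by explicit determinants of linking numbers.

The proof uses two particular kinds of surgery. A leaf is \emph{special} if it is $\pm1$-framed and bounds a disk whose interior misses the graph. An \emph{$H$-move} is a surgery along two disjoint $Y$-graphs whose third leaves form a small $0$-framed Hopf link. The $H$-moves generate the $Y_2$-equivalence relation \cite{GGP,habi,Ma}.

\begin{lem}\label{moves}
Let $M\in\mathcal M$.

\emph{(1)} An $H$-move on $M$ changes $\lambda$ by a multiple of $2g$. Both $2g$ and $-2g$ occur.

\emph{(2)} A surgery with a special leaf on $M$ changes $\lambda$ by an element of $\gamma\Z$. Every special number occurs, and so does its negative. Moreover, the special numbers are multiples of $g$.
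\end{lem}

\begin{proof}
(1) Each of the two graphs $G,G'$, taken alone, has a trivial leaf. By Theorem \ref{many}, the variation is
\[ -2B(G,G')=\pm2\,\omega_G([F'_1]\w[F'_2]\w x_3), \]
which lies in $2g\Z$ by Lemma \ref{modg}(1). If $g\neq0$, choose $F_1$ and $F_2$ so that $\nu(G)=g$. The class $x_3$ generates a direct summand of $H_1(E)$, so we can choose $F'_1$ and $F'_2$ to complete it to a basis of $H_1(E)/\Tors$. The variation is then $\pm2g$, and exchanging the classes of $F'_1$ and $F'_2$ changes its sign.

(2) By the cyclic symmetry of the formula, we may assume that $F_3$ is special. Then $y_3=f_3x_3$ with $f_3=\pm1$, and $\omega_G(\Theta_G)=0$ by Lemma \ref{split}. If $\omega_G\ne0$, the classes $x_1,x_2,y_1,y_2$ lie in a plane, so $y_1\w x_2\w y_2=0$. Theorem \ref{one} thus gives
\[ \delta(G)=f_3\,\omega_G\big((x_1\w y_1-y_1\w y_2)\w x_3\big), \]
which is a multiple of $g$ by Lemma \ref{modg}(1).

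To evaluate it, choose an integral surgery presentation with $\Lambda=0_b\oplus\Lambda'$ and $\Lambda'$ invertible. The block $\Lambda'$ presents a rational homology sphere $N$ with linking form $\ell$. Let $f_1,f_2,l$ be the framings and the linking number of $F_1,F_2$ in $N$. Let $\alpha_i\in\Z^b$ be the column of linking numbers of $F_i$ with the first $b$ surgery components. Eliminating the block $\Lambda'$ in Lemma \ref{omega}, we get
\[ \delta(G)=f_3|T|\left(\det\begin{pmatrix}0&\alpha_1&\alpha_2\\0&1&0\\ \alpha_1^T&f_1&l\end{pmatrix}-\det\begin{pmatrix}0&\alpha_1&\alpha_2\\ \alpha_1^T&f_1&l\\ \alpha_2^T&l&f_2\end{pmatrix}\right). \]
The expression in brackets equals
\[ \begin{array}{ll}
-(f_1f_2-l^2-l)&\text{if }b=0,\\[2pt]
\alpha_2^2f_1-\alpha_1\alpha_2(2l+1)+\alpha_1^2f_2&\text{if }b=1,\\[2pt]
-\det(\alpha_1,\alpha_2)^2&\text{if }b=2,
\end{array} \]
and it vanishes if $b\geq3$. For $b=1$ it is a lift of $\ell(h,h)$, where $h=\alpha_2[F_1]-\alpha_1[F_2]\in T$. So $\delta(G)\in\gamma\Z$ in all cases.

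Conversely, the classes of $F_1$ and $F_2$ are arbitrary, and $f_1,f_2,l$ can be changed by any integers by adding kinks and clasps. Take $(\alpha_1,\alpha_2)=(1,0)$ if $b=1$, and a basis of $\Z^2$ if $b=2$. This realizes every special number, and $f_3$ controls the sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
By Lemma \ref{moves}, $\gamma$ equals $g$ or $2g$. Since that lemma applies to every manifold in $\mathcal M$, the set $\lambda(\mathcal M)$ is invariant under translation by $\gamma\Z$.

Every manifold in $\mathcal M$ has the form $(M_0)_{\G}$ for some family $\G$, because each new $Y$-graph can be isotoped off the handlebodies glued in earlier. The numbers $\delta(\G)$ are integers by Corollary \ref{cordiv}. Put $\xi(\G)=\sum_k\xi(G_k)$. Every element of $\Lambda^3H$ arises in this way.

\emph{We claim that $\delta(\G)$ modulo $\gamma$ depends only on $\xi(\G)$.} We use the following result of clasper calculus \cite[\S4]{Ma}. Let $\widetilde H$ be the first homology group of the oriented frame bundle of $M_0$, and let $\sigma\in\widetilde H$ be the class of order $2$ coming from the fibre, so that $\widetilde H/\langle\sigma\rangle=H$. Framed knots represent all the elements of $\widetilde H$, and a special leaf represents $\sigma$. Let $\mathcal Y$ be the abelian group generated by symbols $\mathsf Y[a_1,a_2,a_3]$, $a_i\in\widetilde H$, which are trilinear, cyclically invariant, and subject to
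\[ \mathsf Y[a,a,a']=\mathsf Y[\sigma,a,a'] . \]
The leaves of a $Y$-graph define such a symbol, and the $Y_2$-equivalence class of $(M_0)_{\G}$ depends only on the sum of the symbols of the $G_k$. (A change of orientation convention for the leaves only affects $\xi$ by a global sign.)

The quotient of $\mathcal Y$ by the symbols containing $\sigma$ is $\Lambda^3H$, and these symbols have order at most $2$. So if $\xi(\G)=\xi(\G')$, then $(M_0)_{\G'}$ is $Y_2$-equivalent to a manifold obtained from $(M_0)_{\G}$ by surgeries with special leaves. The claim now follows from Lemma \ref{moves}.

We can therefore define $Q(\xi(\G))=\delta(\G)\bmod\gamma$, and the description of $\lambda(\mathcal M)$ follows. Theorem \ref{many} and Lemma \ref{modg}(2) give the formula for $Q(\xi+\xi')$; here $2B$ is well defined modulo $2g$, hence modulo $\gamma$. Theorem \ref{one} and Lemma \ref{split} give the value of $Q(e_I)$. These two properties determine $Q$, since the $e_I$ generate $\Lambda^3H$.

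Modulo $g$, the function $Q(\xi)+B(\xi,\xi)$ is additive. It vanishes on each $e_I$, by Lemma \ref{modg} and the congruence $\omega_{G_I}(y_1\w y_2\w y_3)\equiv B(e_I,e_I)$. So it is zero.

Finally, assume that the $2$-primary part of $T$ is cyclic or trivial, so that $d_2$ is odd. If $b\geq2$, then $\gamma=g$ by definition. Otherwise let $h$ generate the $2$-primary part, and choose a lift $f$ of $\ell(h,h)$ with $d_1f$ odd. The number $|T|f$ is special; for $b=0$, take $h_1=0$, $h_2=h$ and $(f_1,f_2,l)=(1,f,0)$. It is an odd multiple of $g$, so $\gamma=g$.
\end{proof}

For $b=0$, the form $B$ is $|T|$ times the determinant pairing induced by $\ell$. Dividing by $|T|$ gives the following statement.

\begin{cor}
Let $\ell$ be a linking form on a group $T$ of odd order, with largest invariant factors $d_1$ and $d_2$. Let $M_0$ be a connected sum of lens spaces with linking form $\ell$. The values of the Casson--Walker invariant on the rational homology spheres with linking form $\ell$ are exactly the numbers
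\[ \frac{\lambda(M_0)}{|T|}-(\Lambda^3\ell)(\xi,\xi)+\frac{k}{d_1d_2},\qquad \xi\in\Lambda^3T,\quad k\in\Z . \]
Here $(\Lambda^3\ell)(h_1\w h_2\w h_3,h'_1\w h'_2\w h'_3)=\det\big(\ell(h_i,h'_j)\big)$ is computed with arbitrary rational lifts, and is well defined modulo $\frac1{d_1d_2}\Z$.
\end{cor}

\begin{rem}
If $H$ is finite cyclic, then $\gamma=1$ and $\lambda(\mathcal M)$ is a full coset of $\Z$. If $H=(\Z/p)^3$ with $p$ an odd prime, then $\gamma=p$ and $B$ is a non-degenerate form on $\Lambda^3H\cong\Z/p$. So $\lambda(\mathcal M)$ consists of $(p+1)/2$ cosets of $p\Z$.

The case $\gamma=2g\neq0$ does occur. Take $H=\Z/4\oplus(\Z/2)^2$, and let $\ell$ be given by the matrix
\[ L=\begin{pmatrix}1/4&0&0\\0&0&1/2\\0&1/2&0\end{pmatrix}. \]
Then $g=2$, and all special numbers are divisible by $4$, so $\gamma=4$. On the generator of $\Lambda^3H\cong\Z/2$, the function $Q$ takes the value $16\,(-\det L+f_1l_{23})=3$. Hence
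\[ \lambda(\mathcal M)=\lambda(M_0)+\{0,3\}+4\Z . \]
\end{rem}

\end{document}
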